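# Identifying Complier Average Causal Effects for Clustered RCTs Without Ignorability, Monotonicity, or Exclusion Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract**

When an intervention changes who receives services, treatment effects for complier populations depend on how each person would behave in both research conditions. Methods for clustered RCTs usually obtain these effects from ignorability, monotonicity, exclusion restrictions, or parametric outcome models. This article shows that variation across clusters can replace all four. If the principal strata vary separately across clusters, and this variation meets completeness and asymmetry conditions, then three members per cluster identify the share and the potential outcome distributions of every stratum. No covariates are needed, any finite number of service types is allowed, and no cluster is observed in both conditions. Two members are not enough. With finitely many latent types, eight members suffice even when each cluster receives an additive shock that depends arbitrarily on its composition, as under spillover. For the finite-dimensional versions of these two settings, we develop asymptotically normal estimators that converge at the parametric rate.

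## 1. Introduction

Clustered randomized controlled trials (RCTs) often evaluate improvements to a service that only some members of a cluster receive. A school whose tutors get better training, for example, may also change which students it tutors. The intention-to-treat (ITT) effect then combines the gains of students who would be tutored either way, the effects of gaining or losing a tutor, and spillover to classmates.

Schochet [1] defines complier average causal effect (CACE) estimands for this setting and estimates them by inverse probability weighting (IPW). His analysis assumes that service receipt is ignorable given baseline covariates and that there is no spillover. For two of his three estimands, it also uses conditional independence of a person's two potential service decisions. He notes that receipt is hard to model even with rich baseline data, and he leaves multiple service types for future work.

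The underlying question is whether an RCT can separate these effects when selection into services is unobserved and runs in both directions. We show that a clustered RCT can. Clusters differ in whom they contain, so the outcomes of a person's peers carry information about that person's principal stratum.

The obstacle is that each cluster is seen in one condition only. Treatment clusters reveal how the variation across clusters divides by receipt in the treatment condition. Control clusters reveal how it divides by receipt in the control condition. The two divisions come in unrelated coordinates. Randomization, however, gives the two groups the same distribution of clusters. If that distribution is asymmetric, the coordinates can be matched in only one way, and intersecting the two divisions recovers the strata.

Our main theorem makes this argument nonparametrically, using three members per cluster (Result 1). It covers latent type models and nonparametric random effects models (Result 2), and the number three cannot be reduced (Result 3). We then allow cluster shocks that depend arbitrarily on composition (Result 4) and develop estimators (Result 5). The conditions are substantive, but they concern how clusters differ from each other. They allow defiers and selection on unobserved traits.

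Section 2 reviews earlier work, and Sections 3 and 4 give the framework and estimands. Section 5 covers identification, Section 6 estimation, and Section 7 an illustration. Section 8 discusses limitations. The formal results and proofs are in the appendices.

## 2. Related Literature

Effects within principal strata [2] are commonly identified through monotonicity and exclusion restrictions [3], principal ignorability [1,4], or normal mixtures [5]. Chen et al. [6] give sharp sensitivity bounds for violations of ignorability. For clustered RCTs, Kang and Keele [7] show that spillover defeats the usual instrumental variable analysis. Park and Kang [8] derive bounds under monotonicity. Bhandari et al. [9] identify direct and spillover effects using monotonicity, exclusion, and cross-world restrictions.

The closest work uses variation across sites that each contain *both* research groups. Jiang et al. [10] assume that outcome distributions within strata are the same in all trials. They obtain global identification under monotonicity and local identification without it. Yuan et al. [11] weaken the homogeneity condition while keeping monotonicity. Wu and Mao [12] assume a common transition law between potential outcomes. Jiang and Ding [13] allow general auxiliary variables, but require the stratum distribution to be identified separately. To our knowledge, no earlier result uses clusters seen in a single condition to identify both the stratum distribution and the effects without monotonicity.

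We borrow several ideas. Three conditionally independent measurements, completeness conditions, and whitened third moments are established tools for latent variable models and proxies [14-17]. Gulrajani and Hashimoto [18] use asymmetric third moments to identify a linear map between unpaired samples (see also [19,20]). Within one research group, varying mixture weights generally give only partial identification [21]. Kitamura and Laage [22] identify mixtures from nonparallel shifts of their components, whereas Result 4 also allows parallel shifts. Our new step is to represent each potential service decision as a projection, learn it in one research group, and carry it to the other.

## 3. Notation and Potential Outcomes Framework

There are $m$ clusters with $n$ sampled members each, and $T_j\in\{1,0\}$ is the assignment of cluster $j$. If the cluster is assigned to condition $t$, person $i$ receives service type $R_{ij}(t)$ and has outcome $Y_{ij}(t)$. Service types form a finite set, with 0 denoting no service. Outcomes have finite means. The principal stratum is $G_{ij}=(R_{ij}(1),R_{ij}(0))$, and we observe $r_{ij}=R_{ij}(T_j)$ and $y_{ij}=Y_{ij}(T_j)$. Let $P_j$ be the distribution of $(G,Y(1),Y(0))$ in the ITT population of cluster $j$.

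*(A1): No interference between clusters.* Potential values depend only on the assignment of a person's own cluster.

*(A2): Randomization.* A fixed fraction of the clusters, strictly between 0 and 1, is assigned to treatment completely at random.

*(A3): Sampling.* The $P_j$ are *iid*. Given $P_j$, the sampled members are *iid* draws from $P_j$, whatever the assignment.

For a stratum $g$ and bounded functions $\phi$ and $\psi$, define the cluster-level random variables

$$\nu^t_g(\phi)=E[1\{G=g\}\phi(Y(t))\mid P_j],\qquad Q^t(\psi)=E[\psi(R(t),Y(t))\mid P_j].$$

The data reveal the moments of the second family. For $k\le n$,

$$E\Big[\prod_{i=1}^k\psi_i(r_{ij},y_{ij})\,\Big|\,T_j=t\Big]=E\Big[\prod_{i=1}^kQ^t(\psi_i)\Big].\tag{1}$$

No moment involving both $Q^1$ and $Q^0$ is observed.

## 4. Estimands

Let $\pi_{rs}=Pr(G=(r,s))$. For nonempty strata, let $\mu^t_{rs}=E[Y(t)\mid G=(r,s)]$ and $\tau_{rs}=\mu^1_{rs}-\mu^0_{rs}$. With binary receipt, the estimands in [1] are the always-taker effect $\tau_{11}$ and

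$$\tau_{CACE\text{-}T}=\frac{\pi_{11}\tau_{11}+\pi_{10}\tau_{10}}{\pi_{11}+\pi_{10}},\qquad \tau_{CACE\text{-}TC}=\frac{\pi_{11}\tau_{11}+\pi_{10}\tau_{10}+\pi_{01}\tau_{01}}{\pi_{11}+\pi_{10}+\pi_{01}}.$$

We target every $\pi_{rs}$ and $\tau_{rs}$. These include the defier share $\pi_{01}$ and the never-taker effect $\tau_{00}$, which captures spillover and is zero by assumption in [1].

## 5. Identification

### 5.1. The General Conditions

Let $H_g$ be the closed linear span in $L^2$ of the variables $\nu^t_g(\phi)$, over both $t$ and all $\phi$. It describes how the size and outcomes of stratum $g$ vary across clusters. Let $H$ be the closed span of all the $H_g$.

*(A4): Separate variation.* For some $c>0$, $E(\sum_g\xi_g)^2\ge c\sum_gE\xi_g^2$ whenever $\xi_g\in H_g$.

In finite dimensions, this says that the $H_g$ are linearly independent. It fails if all clusters have the same composition. Strata may be empty, and we need not know which.

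*(A5): Completeness.* For each $t$, the variables $Q^t(\psi)$ are dense in $H$.

Thus, the ways in which clusters differ must be visible in either condition. Only the law of $(\nu^t_g)_g$ for each $t$ affects the data and estimands. It is therefore enough that our conditions hold for one way of coupling these two laws.

A *symmetry* of $H$ is a linear isometry $S$ of $H$ onto itself such that

$$E[\xi\,(S^{-1}\eta)\,\zeta]=E[(S\xi)\,\eta\,(S\zeta)]\tag{2}$$

for all bounded $\xi,\eta\in H$ and all $\zeta\in H$. In finite dimensions, (2) simply says that $S$ preserves third moments. Taking $\xi=\eta=1$ shows that $S1=1$.

*(A6): Asymmetry.* Every symmetry of $H$ maps each $H_g$ into itself.

Appendix A (Result 1) proves our main theorem: **under (A1)-(A6), three members per cluster identify the joint distribution of $(R(1),R(0),Y(t))$ for each $t$, and hence every estimand in Section 4.** Two members do not suffice, and (A6) cannot be dropped at any cluster size (Result 3).

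For intuition, note that (A4) makes $H$ the direct sum of the $H_g$. Let $\Pi^t_r$ be the projection that keeps the strata with $R(t)=r$ and deletes the others. Then

$$\Pi^t_r\,Q^t(\psi)=Q^t(1_r\psi),\tag{3}$$

where $1_r$ indicates receipt of service $r$. So research group $t$ reveals $\Pi^t_r$. Once the groups are aligned, the product $\Pi^1_r\Pi^0_s$ isolates stratum $(r,s)$.

### 5.2. Latent Types and Random Effects

Suppose that people belong to an unknown finite number $d\ge3$ of latent types. Each type lies in one stratum, and a stratum may contain many types. Let $p=(p_1,\dots,p_d)^\top$ be the random type shares of a cluster, and let $V$ be the span of the $p_k$. For $v\in V$, define the operator $M_v$ on $V$ by $E[(M_vw)w']=E[vww']$. A *cell* is the set of types that receive a given service in a given condition.

*(A7): Generic composition.* The vector $p$ has a density on the simplex. The identity is the only symmetry of $V$, and $M_v$ commutes with every $M_w$ only when $v$ is constant.

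The last two requirements hold unless the standardized third moments of $p$ solve a nontrivial polynomial equation. The commutation requirement is used only with (A8b).

*(A8a): Composition only.* In condition $t$, type $k$ has outcome distribution $F^t_k$ in every cluster. These distributions are linearly independent within each cell.

*(A8b): Nonparametric random effects.* The outcome distribution is $F^t_k(\cdot\mid U^t)$, where $U^t$ is a continuous cluster effect independent of $p$, normalized to be uniform on $[0,1]$. Within each cell, $\sum_k\int f_k(u)F^t_k(\cdot\mid u)\,du=0$ with $f_k\in L^2$ only if every $f_k=0$.

All outcome distributions are unknown. Condition (A8b) holds, for example, for normal outcomes whose means are bounded, strictly monotone functions of $u$ and whose variances are distinct constants within each cell. With (A7), either condition implies (A4)-(A6) (Result 2).

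### 5.3. Cluster Shocks and Spillover

Spillover can make cluster effects depend on composition, which may violate (A4) or (A5). We therefore also consider the model in which a person of type $k$ has outcome

$$Y(t)=u^t_k+\varepsilon,\qquad \varepsilon\sim F^t_k\text{ given the cluster},\tag{4}$$

where the shocks $u^t_k$ and the residuals have finite means. The joint distribution of $p$ and the shocks is otherwise unrestricted. In particular, a shock may be any integrable function of $p$.

*(A9a): A common shock.* The shock $u^t_k=u^t$ does not depend on $k$, and at least two service types occur in each condition. Let $\Gamma^t_{kl}$ be the distribution of $(r_1,r_2,y_1-y_2)$ for two members with types $k$ and $l$, taken in random order. For each $t$, the $\Gamma^t_{kl}$ with $k\le l$ are linearly independent.

*(A9b): Shocks specific to cells or types.* In each cell, either (i) the types share one shock and their $F^t_k$ are linearly independent, or (ii) all translates of all their $F^t_k$ are linearly independent.

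For normal residuals, the independence in (A9a) holds when the sums $\sigma_k^2+\sigma_l^2$ are distinct. That in (A9b)(i) holds for any distinct normal laws, and that in (A9b)(ii) for distinct variances.

Appendix B (Result 4) identifies all shares and effects from eight members under (A9a), and from clusters of unlimited size under (A9b).

## 6. Peer-Weighted Estimators

Suppose that $H$ has finite dimension. By the Riesz representation theorem, there is an $\omega^0_s\in H$ with $E[\omega^0_s\xi]=E[\Pi^0_s\xi]$ for all $\xi\in H$. Weighting clusters by $\omega^0_s$ cancels, on average, every stratum with $R(0)\ne s$. This weight, which can be negative, takes the place of the propensity score in [1]. We estimate it from a person's peers.

Let $\psi^t$ be a fixed vector of bounded functions such that the entries of $Q^t(\psi^t)$ span $H$. Indicators of service type crossed with sufficiently fine outcome intervals will do. Estimation has three steps:

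1. **Standardize.** In group $t$, let $\hat\Sigma_t$ be the average of $\psi^t_{ij}(\psi^t_{i'j})^\top$ over ordered pairs of distinct members of a cluster. Let $\hat d$ count the eigenvalues of $\hat\Sigma_1$ above $m^{-1/4}$. Set $z_{ij}=\hat W_t\psi^t_{ij}$, where the rows of $\hat W_t$ are the leading $\hat d$ unit eigenvectors of $\hat\Sigma_t$, each divided by the square root of its eigenvalue.

2. **Align.** Let $\hat K_t$ be the average of $z_{ij}\otimes z_{i'j}\otimes z_{i''j}$ over ordered triples of distinct members in group $t$. Choose an orthogonal matrix $\hat O$ to minimize
$$\|\hat K_0-O^{\otimes3}\hat K_1\|^2.\tag{5}$$
Put $\hat O_1=\hat O$ and $\hat O_0=\hat O^\top$.

3. **Weight.** Let $\hat b^t_s$ be the group $t$ average of $1\{r_{ij}=s\}z_{ij}$, and let $\bar z_{-i,j}$ be the mean of $z$ over the peers of person $i$. For a person in group $t$, set $w_{ij}(s)=(\hat b^{1-t}_s)^\top\hat O_t\bar z_{-i,j}$.

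The effect estimator is a weighted difference in means:

$$\hat\tau_{rs}=\frac{\sum_{T_j=1}\sum_i w_{ij}(s)1\{r_{ij}=r\}y_{ij}}{\sum_{T_j=1}\sum_i w_{ij}(s)1\{r_{ij}=r\}}-\frac{\sum_{T_j=0}\sum_i w_{ij}(r)1\{r_{ij}=s\}y_{ij}}{\sum_{T_j=0}\sum_i w_{ij}(r)1\{r_{ij}=s\}}.\tag{6}$$

The share estimator $\hat\pi_{rs}$ is the treatment group average of $w_{ij}(s)1\{r_{ij}=r\}$.

If the identity is the only symmetry, these estimators are $\sqrt m$-consistent and asymptotically normal for fixed $n\ge3$ (Appendix C, Result 5). The appendix also gives an estimator under (A9a). Our conditions imply that the population minimum of (5) is zero, so the data can refute them.

## 7. Numerical Illustration

Take one type per stratum, ordered $(1,1),(1,0),(0,1),(0,0)$, with $p\sim\text{Dirichlet}(4,3,1,2)$. The receipt rates are 70 percent for treatments and 50 percent for controls. Let outcomes be normal with unit variance and control means $(0,-1,1,0)$. Let the effects be $(0.2,0.3,-0.1,0)$, as in the simulations of [1]. There are no covariates, so receipt is not ignorable.

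Conditions (A4)-(A6) hold (see the remark after Result 2). Since $E[p_kp_l]=\pi_k(10\pi_l+1\{k=l\})/11$, the population weights for the always-taker effect are

$$11(p_{11}+p_{01})-5\ \text{ for treatments},\qquad 11(p_{11}+p_{10})-7\ \text{ for controls}.$$

Table 1 gives the probability limits, calculated analytically.

**Table 1. Probability limits under nonignorable service receipt**

| Estimand | True value | IPW estimator [1] | Peer-weighted estimator |
|---|---|---|---|
| $\tau_{11}$ | .200 | −.386 | .200 |
| $\tau_{CACE\text{-}T}$ | .243 | .014 | .243 |
| $\pi_{01}$ | .100 | .150 | .100 |

## 8. Conclusions

Variation across clusters can identify the full decomposition of an ITT effect by principal stratum, even though no cluster is seen in both conditions. Because $R$ may be any finite-valued variable measured after randomization, the results also identify the joint distribution of its two potential values.

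There are limits. Completeness links the two conditions at the cluster level and cannot be verified from data. The asymptotic results are pointwise in the population, and precision may be poor when clusters are few, similar, or nearly symmetric. We have not studied finite-sample performance. For infinite-dimensional $H$ and for (A9b), we prove identification only. Recruitment bias in the ITT sample is not treated.

## Appendix A. Proofs of Identification From Three Members

Conditions (A1)-(A3) hold throughout the appendices. Primes mark a second population.

**Result 1.** Let $n\ge3$. Suppose that two populations satisfy (A4) and (A5), that the first satisfies (A6), and that they give the same distribution of observed data. Then they give the same distribution of $(G,Y(t))$ for each $t$.

**Proof.** *Step 1: Each research group gives an isometry.* Let $D_t$ be the space of variables $Q^t(\psi)$. By (1) with $k=2$, the map $Q^t(\psi)\mapsto Q'^t(\psi)$ is a well-defined isometry. By (A5), it extends to an isometry $J_t$ of $H$ onto $H'$. Since $J_t1=1$, it preserves expectations. By (1) with $k=3$, it preserves third moments on $D_t$.

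We claim that

$$E[\xi\,(J_t^{-1}\eta')\,\zeta]=E[(J_t\xi)\,\eta'\,(J_t\zeta)]\tag{A.1}$$

for bounded $\xi\in H$, bounded $\eta'\in H'$, and all $\zeta\in H$. Both sides are continuous in $\zeta$, so we may take $\zeta\in D_t$. Then $\zeta$ and $J_t\zeta$ are bounded, and both sides are continuous in $(\xi,\eta')\in H\times H'$. We may therefore take $\xi\in D_t$ and $\eta'\in D'_t$, where (A.1) is the equality of third moments.

*Step 2: The two isometries differ by a symmetry.* Put $S=J_0^{-1}J_1$. Let $\xi,\eta\in H$ and $\zeta'\in H'$ be bounded, and put $\zeta=J_1^{-1}\zeta'$. Apply (A.1) with $t=1$ to $(\xi,\zeta',S^{-1}\eta)$, and with $t=0$ to $(\eta,\zeta',S\xi)$. This gives

$$E[\xi\,\zeta\,(S^{-1}\eta)]=E[(J_1\xi)\,\zeta'\,(J_0\eta)]=E[\eta\,(S\zeta)\,(S\xi)].$$

Such $\zeta$ are dense in $H$, so (2) holds. By (A4), $H$ is the direct sum of the $H_g$ and the projections $\Pi^t_r$ are bounded. By (A6), $S$ commutes with all of them, and hence so does $S^{-1}$.

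*Step 3: Intersect the projections.* Equation (3) gives $J_t\Pi^t_r=\Pi'^t_rJ_t$ on $D_t$, and thus on $H$. Consequently,

$$J_1\Pi^0_s=J_0S\Pi^0_s=J_0\Pi^0_sS=\Pi'^0_sJ_1.$$

In both populations, $\nu^1_{rs}(\phi)=\Pi^0_sQ^1(1_r\phi)$. Hence $J_1\nu^1_{rs}(\phi)=\nu'^1_{rs}(\phi)$. Taking expectations shows that $E[1\{G=(r,s)\}\phi(Y(1))]$ is the same in the two populations. Interchanging the groups gives the result for $Y(0)$. ∎

**Result 2.** (a) If $p$ has a density, then (A7) holds whenever its standardized third moments lie outside a fixed proper algebraic set. (b) Conditions (A7) and (A8a) imply (A4)-(A6). So do (A7) and (A8b), under the coupling $U^1=U^0$.

**Proof.** (a) Let $x_1,\dots,x_{d-1}$ be an orthonormal basis for the mean-zero elements of $V$. Define

$$\kappa_{abc}=E[x_ax_bx_c],\qquad h_a=\sum_b\kappa_{abb},\qquad N_{ab}=\sum_{c,e}\kappa_{ace}\kappa_{bce}.$$

A symmetry fixes 1 and preserves $\kappa$, so it fixes $h$ and commutes with $N$. It is therefore the identity if $\det[h,Nh,\dots,N^{d-2}h]\ne0$. The commutation requirement is a full-rank condition on a linear system whose coefficients are polynomials in $\kappa$.

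It remains to find one tensor meeting both conditions. Take $\kappa$ diagonal, with distinct positive entries $\lambda_a$. The determinant is then a nonzero multiple of the Vandermonde determinant of the $\lambda_a^2$. For $v=v_0+\sum_av_ax_a$ and $b\ne a$, we have $(M_{x_b}M_v-M_vM_{x_b})x_a=v_ax_b$. So only constants commute with everything.

(b) Under (A8a), $D_t=V$ and $H_g$ is spanned by the shares of the types in $g$. The conditions follow at once.

Under (A8b), set $U=U^1=U^0$, which changes neither the data distribution nor the estimands. Let $L$ be the space of variables $\sum_kf_k(U)p_k$ with $f_k\in L^2$. We view these as $V$-valued functions of $u$. Let $L_g$ use only the types in $g$. Since $E[pp^\top]$ is positive definite, the $L_g$ satisfy the inequality in (A4).

If $\xi\in L$ is orthogonal to $D_t$, then (A8b) applies to the functions $E[\xi p_k\mid U=u]$ and gives $\xi=0$. Thus $H=L$ and (A5) holds. Since $H_g\subseteq L_g$, we also obtain $H_g=L_g$ and (A4).

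Now let $S$ be a symmetry. For $\xi\in H$, let $M_\xi$ act as $M_{\xi(u)}$ at each $u$. Equation (2) says that $SM_\xi S^{-1}\eta=M_{S\xi}\eta$ for bounded $\xi$ and $\eta$. Taking $\eta$ to be indicators of sets of $u$ shows that $S\xi$ is bounded. The same applies to the symmetry $S^{-1}$. So $S$ permutes the bounded elements, preserves their third moments, and conjugates $M_\xi$ to $M_{S\xi}$.

By (A7), the bounded $\xi$ whose operators commute with all the others are exactly the bounded functions $f(U)$. Hence $S$ maps these onto themselves, and $S(fv)=(Sf)(Sv)$ for $v\in V$. For $v,v',v''\in V$, it follows that

$$E[(Sf)(Sv)(Sv')(Sv'')]=E[fvv'v'']=E[Sf]\,E[vv'v''].$$

As $Sf$ is an arbitrary bounded function of $U$, the map $v\mapsto(Sv)(u)$ preserves third moments for almost every $u$. It also fixes 1, so it is a symmetry of $V$ and must be the identity. Thus $S(fp_k)=(Sf)p_k$, which gives (A6). ∎

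*Remark on the examples.* Suppose that $\sum_k\lambda_k*N(0,\sigma_k^2)=0$, where the variances are distinct and the signed measures $\lambda_k$ have compact support. If some $\lambda_k$ is nonzero, choose the one with the smallest variance. Dividing Fourier transforms shows that it has a real-analytic density, which contradicts its compact support. This verifies the normal examples for (A8b), (A9a), and (A9b).

For a Dirichlet composition with mean $\pi$ and total mass $\alpha$, write $\pi f=\sum_k\pi_kf_k$. The second and third moments of $\sum_kf_kp_k$ are proportional to

$$\alpha(\pi f)^2+\pi f^2\qquad\text{and}\qquad\alpha^2(\pi f)^3+3\alpha(\pi f)(\pi f^2)+2\pi f^3.$$

A symmetry therefore preserves $\pi f$, $\pi f^2$, and $\pi f^3$. By polarization, it preserves coordinatewise products, so it permutes types of equal mass. It is the identity when the masses are distinct, as in Section 7.

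**Result 3.** Result 1 fails for $n\le2$, even if both populations satisfy (A4)-(A6). Without (A6), it fails for every $n$.

**Proof.** Use binary receipt, one type per stratum, and normal outcomes with distinct means. Perturb the uniform density on the simplex by a small cubic polynomial orthogonal to all quadratics. The first two moments of $p$ remain exchangeable, while the third moments range over an open set. By Result 2, we can choose the perturbation so that (A4)-(A6) hold.

Form a second population by replacing $F^1_{rs}$ with $F^1_{r,1-s}$. The control data are unchanged. The treatment data are those of the first population with the coordinates of $p$ permuted. For $n\le2$, their distribution depends only on the first two moments of $p$, so it too is unchanged. Yet $\tau_{11}$ changes by $\mu^1_{10}-\mu^1_{11}\ne0$. With the unperturbed density, (A4) and (A5) still hold, and the data distributions agree for every $n$. ∎

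## Appendix B. Proof of Identification With Cluster Shocks

**Result 4.** Suppose that two populations satisfy (4) and (A7). Suppose also that either (a) both satisfy (A9a) and give the same data distribution for some $n\ge8$, or (b) both satisfy (A9b) and give the same data distribution for every $n$. Then they have the same $\pi_{rs}$ and $\mu^t_{rs}$.

**Proof.** In each case, we construct invertible matrices $A_1$ and $A_0$ with three properties:

- Their columns sum to one.
- The entry $(A_t)_{hk}$ vanishes unless types $h$ and $k$ receive the same service in condition $t$.
- $A_tp$ and $p'$ have the same moments through order three.

Then $A_0^{-1}A_1$ induces a symmetry of $V$, so $A_1=A_0=A$ by (A7). The second property now holds for both conditions, so

$$A_{hk}=0\text{ unless }h\text{ and }k\text{ lie in the same stratum}.\tag{B.1}$$

As the columns sum to one, the shares $\pi_{rs}$ agree. Below, we fix $t$ and suppress it.

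*Case (a).* For a symmetric matrix $X$, put $\Gamma(X)=\sum_{k,l}X_{kl}\Gamma_{kl}$. This map is injective. Given the cluster, four disjoint pairs are *iid* with law $\Gamma(pp^\top)$, which does not involve the shock.

The variables $p_kp_l$ with $k\le l$ are linearly independent. The joint law of two pairs therefore determines the range of $\Gamma$. Hence $\Lambda=\Gamma'^{-1}\Gamma$ is a linear bijection. Put $q(x)=\Lambda(xx^\top)$. The joint law of four pairs shows that $q(p)$ and $p'p'^\top$ have the same moments through order four.

The sum of the squared $2\times2$ minors has degree four and vanishes at $p'p'^\top$. So it vanishes almost surely at $q(p)$. Since $p$ has a density, $q(x)$ has rank at most one for all $x$. Total masses give $\mathbf 1^\top q(x)\mathbf 1=(\mathbf 1^\top x)^2$, and therefore

$$(\mathbf 1^\top x)^2q(x)=(q(x)\mathbf 1)(q(x)\mathbf 1)^\top.$$

The diagonal entries show that $\mathbf 1^\top x$ divides each entry of $q(x)\mathbf 1$. Write $q(x)\mathbf 1=(\mathbf 1^\top x)Ax$. Then $q(x)=(Ax)(Ax)^\top$, the matrix $A$ is invertible, and $\mathbf 1^\top A=\mathbf 1^\top$.

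Restricting the pair laws to $r_1=r_2=r$ shows that, for $h$ in cell $r$, $(Ax)_h^2$ depends only on the coordinates of $x$ in that cell. Finally, $Ap=q(p)\mathbf 1$ has the moments of $p'$ through order four. This gives the three properties, and hence (B.1).

For the outcome means, let $\beta_k$ be the mean of $F_k$, and put $\tilde\beta=A^\top\beta'$. Integrate $y_1-y_2$ over $\{r_1=r,r_2=s\}$, with $r\ne s$, in the identity $\Gamma(xx^\top)=\Gamma'(q(x))$. Comparing coefficients gives $\beta_k-\beta_l=\tilde\beta_k-\tilde\beta_l$ for types in different cells. There are at least two cells, so $\tilde\beta-\beta$ is constant.

Let $\bar Y=u+\beta^\top p$ be the cluster mean. The joint law of one pair and a third member's outcome gives $AE[p\bar Y]=E[p'\bar Y']$. Now

$$\pi_g\mu_g=E\Big[\sum_{k\in g}p_k\bar Y\Big]+E\Big[\sum_{k\in g}p_k(\beta_k-\beta^\top p)\Big].\tag{B.2}$$

By (B.1), the first term agrees in the two populations. The second also agrees, because it is quadratic in $p$ and is unchanged when a constant is added to $\beta$.

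*Case (b).* The data for all $n$ determine the law of the random measure $Q$. We can thus couple the populations so that, in each cell,

$$\sum_kp_k\,\delta_{u_k}*F_k=\sum_hp'_h\,\delta_{u'_h}*F'_h\quad\text{almost surely}.\tag{B.3}$$

Let $\mathcal R$ be the convolution ring of finitely supported signed measures. A nonzero element of $\mathcal R$ has a Fourier transform with isolated zeros. Convolution with it is therefore injective on finite signed measures.

Among the $F_k$ and $F'_h$, choose a maximal $\mathcal R$-independent set $B_1,\dots,B_b$. Clearing denominators gives a nonzero $\lambda\in\mathcal R$ such that each $F$ in the list has a unique expansion $\lambda*F=\sum_l\lambda_{F,l}*B_l$ with $\lambda_{F,l}\in\mathcal R$. This represents each $F$ by a finitely supported function on $\mathbb R\times\{1,\dots,b\}$. A linear relation holds among translates of the measures exactly when it holds among the same translates of these functions.

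List the values of the translated functions on the union of their supports. Equation (B.3) becomes $Cp=C'p'$, with $p$ and $p'$ restricted to the cell. The matrices $C$ and $C'$ have independent columns by (A9b). They have a bounded number of rows and entries in a fixed finite set. Thus only finitely many pairs $(C,C')$ can occur, whatever the shocks.

If the range of $C$ is not contained in that of $C'$, then $Cp=C'p'$ confines $p$ to a proper linear subspace, which has probability zero. The same holds with the populations reversed. So the ranges agree almost surely, and $C=C'A$ for an invertible, possibly random, $A$. That is,

$$\delta_{u_k}*F_k=\sum_hA_{hk}\,\delta_{u'_h}*F'_h,\qquad p'=Ap.\tag{B.4}$$

Total masses show that the columns of $A$ sum to one.

We next show that $A$ is constant. If the second population satisfies (ii), then $F_k$ has only one expansion in translates of the $F'_h$, which fixes $A$. If the first satisfies (ii), the same argument fixes $A^{-1}$.

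If both satisfy (i), then translation by $u-u'$ carries the span of the $F_k$ onto the span of the $F'_h$. Two different values of $u-u'$ would make this finite-dimensional space invariant under a nonzero translation. That is impossible, because the translates of a nonzero finite measure are linearly independent. So $u-u'$ and $A$ are again constant.

Assembling the cells gives the three properties. By (B.1) and (B.4), the sums in (B.3) then agree stratum by stratum. The outcome distributions within strata are therefore the same. ∎

## Appendix C. Asymptotic Distributions of the Estimators

**Result 5.** Let outcomes have finite variance, and let $m\to\infty$ with $n$ fixed.

(a) Suppose that $n\ge3$, (A4) and (A5) hold, $H$ has finite dimension, and the identity is its only symmetry. Then the estimators in Section 6, for all nonempty strata, are jointly $\sqrt m$-consistent and asymptotically normal.

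(b) Under (4), (A7), and (A9a), with $n\ge8$, the same holds for the estimator constructed below.

**Proof.** (a) By (1), $\Sigma_t=E\hat\Sigma_t$ is positive semidefinite with rank $d=\dim H$. So $\hat d=d$ with probability tending to one. The weights do not change when $\hat W_t$ is multiplied on the left by an orthogonal matrix. Because of the eigenvalue gap, we may therefore take $\hat W_t$ to be a smooth function of $\hat\Sigma_t$ near $\Sigma_t$.

Each $e^t=W_tQ^t(\psi^t)$ is an orthonormal basis of $H$. Hence $e^0=O_*e^1$ for an orthogonal $O_*$, at which the population version of (5) vanishes. Any other zero would give a nontrivial symmetry.

The Hessian at $O_*$ is positive definite. Otherwise, some nonzero skew-symmetric $X$ would satisfy $\frac{d}{d\epsilon}(e^{\epsilon X})^{\otimes3}K_0=0$ at $\epsilon=0$. Every $e^{\epsilon X}$ would then preserve $K_0$, again giving a nontrivial symmetry. By compactness and the implicit function theorem, $\hat O$ is a smooth function of $(\hat K_0,\hat K_1)$ near the truth.

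By (3), $b^0_s=E[\Pi^0_se^0]$, so $\omega^0_s=(b^0_s)^\top O_*e^1$. Peers are conditionally independent of person $i$. At the population values,

$$E[w_{ij}(s)1\{r_{ij}=r\}\phi(y_{ij})\mid T_j=1]=E[\omega^0_sQ^1(1_r\phi)]=E[\nu^1_{rs}(\phi)].$$

This extends to $\phi(y)=y$ by truncation. The control group is symmetric.

Thus, with probability tending to one, the estimators equal a smooth function of averages of finitely many cluster statistics with finite variance. This function returns the true values at the population means. The central limit theorem and the delta method give the result. The covariance matrix is estimated by the sandwich formula $\sum_t\hat\nabla_t\hat\Omega_t\hat\nabla_t^\top/m^t$. Here $m^t$ counts the clusters in group $t$, $\hat\Omega_t$ is the sample covariance of their statistics, and $\hat\nabla_t$ is the corresponding Jacobian.

(b) It suffices to express the estimands as smooth functions of observable moments and to substitute sample moments. Let $V_2$ be the space of polynomials in $p$ of degree at most two.

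By (A9a), we can choose finitely many bounded, pair-symmetric functions of $(r_1,r_2,y_1-y_2)$ whose conditional means span $V_2$. Standardize them as in Section 6, using two disjoint pairs. This gives an orthonormal basis $e$ of $V_2$ and its dimension $d(d+1)/2$. Four disjoint pairs estimate the moments of $e$ through order four.

To locate $V$, minimize

$$\sum_{a,b}\Big(E[v_a^2v_b^2]-\sum_c(E[v_av_be_c])^2\Big)=\sum_{a,b}\operatorname{dist}(v_av_b,V_2)^2$$

over $d$-dimensional subspaces of $V_2$ with orthonormal basis $(v_a)$. Since $p$ has a density, $v^2\in V_2$ only if $v\in V$. So $V$ is the unique zero.

For the Hessian, choose an orthonormal basis of $V$ with no constant element, and perturb $v_a$ in a direction $\delta_a\perp V$. A vanishing second derivative requires $v_a\delta_a\in V_2$. This forces $\delta_a\in V$, and so $\delta_a=0$. The minimizer is therefore a smooth function of the moments. Align the two groups' bases of $V$ as in part (a).

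Suppose that a symmetric pair statistic has conditional mean $v\in V$. Multiplying it by $1\{r_1=r_2=r\}$ changes this mean to $a_r\Pi^t_rv$, where $a_r=Q^t(1_r)$. Multiplication by $a_r$ is injective from $V$ to $V_2$, so least squares recovers $\Pi^t_r$.

Next, write $\bar\beta=\beta^\top p$. For $r\ne s$, the conditional mean of $(y_1-y_2)1\{r_1=r,r_2=s\}$ is

$$a_s\Pi^t_r\bar\beta-a_r\Pi^t_s\bar\beta.$$

As in Appendix B, these equations determine $\bar\beta$ up to a constant. With the normalization $E\bar\beta=0$, they form a linear system of full column rank. The coefficients of both linear systems are observable moments.

Finally, $E[e\bar Y]$ is observable from a pair and a third member. With $p_g=\Pi^1_r\Pi^0_s1$ for $g=(r,s)$, equation (B.2) becomes

$$\pi_g=E[p_g],\qquad \pi_g\mu^t_g=E[p_g\bar Y]+E[\Pi^1_r\Pi^0_s\bar\beta]-E[p_g\bar\beta].$$

Every step is smooth near the population moments, so the delta method applies as in part (a). ∎
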